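\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[DIV=15]{typearea}
\usepackage{microtype}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\largeagg}[1]{\ensuremath{#1\textsf{-large}}}
\newcommand{\smallagg}[1]{\ensuremath{#1\textsf{-small}}}

\title{A Short Convergence Proof for\\ Ordinal Hegselmann-Krause Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asynchronous Hegselmann-Krause systems in which an agent adopts the opinion of a prescribed rank in its neighborhood. For $n$ agents with $\ell$ distinct initial opinions, Hoefer, Koglin, Lindner, and Schramek proved that every $1$-Lipschitz rule of this kind converges within $\O(n^2\ell^2)$ updates.

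We give a short, self-contained proof that needs no potential function. It represents the dynamics by tokens on a row of stacks and observes that a token can return to a stack only at a greater height. The resulting bound is $n^2(\ell-1)$, which lowers the guarantee in terms of $n$ from $\O(n^4)$ to $\O(n^3)$. When agents select the $k$-th largest opinion, the same argument improves the known bound from $\O(n\ell^2)$ to $2n(\ell-1)$.
\end{abstract}

\section{Introduction}

People tend to listen to those whose views are close to their own. Bounded-confidence models examine how this tendency shapes the opinions of a population. In the Hegselmann-Krause system (HKS)~\cite{HK02}, opinions are real numbers, and an agent updates to the average of all opinions within a fixed distance of its own. A basic question about any such model is whether the updates come to an end, and how many of them this takes.

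Hoefer, Koglin, Lindner, and Schramek~\cite{HKLS26} recently introduced \emph{ordinal} HKS. Here an agent who sees $m$ opinions adopts the $f(m)$-th largest one, for a given function $f$. The rule is \emph{$1$-Lipschitz} if $f(m+1)-f(m)\in\{0,1\}$ for all $m$, as is the case for the minimum, the maximum, and the median. Their main result~\cite[Theorem~13]{HKLS26} concerns asynchronous dynamics, in which agents move one at a time and in arbitrary order. With $n$ agents and $\ell$ distinct initial opinions, every $1$-Lipschitz rule reaches an equilibrium within $\O(n^2\ell^2)$ steps.

\paragraph{Contribution and Outline.}
We give a simpler proof of this theorem and obtain the stronger bound $n^2(\ell-1)$. Section~\ref{sec:model} recalls the model, and Section~\ref{sec:async} contains the complete argument.

The idea is to count how often agents cross one fixed point of the opinion line. Starting from this point, we divide the line into unit intervals and keep a stack of tokens for each interval, with as many tokens as there are agents in it. When an agent changes intervals, we move the \emph{topmost} token, regardless of which agent brought it there. A short induction shows that a token always returns to a stack higher than it left. Hence each of the $n$ tokens crosses the point at most $n$ times. It suffices to consider $\ell-1$ points, and the bound follows.

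The general bound now matches the bound of $\O(n^2\ell)$ that is proved separately for the median in~\cite[Theorem~5]{HKLS26}. For \largeagg{k} aggregation, where $f(m)=\min\{k,m\}$, a token crosses the point at most twice. This replaces the bound of $\O(n\ell^2)$ in~\cite[Theorem~9]{HKLS26} by $2n(\ell-1)$, which is tight up to a constant factor whenever $n\ge 2k\ell$.

\paragraph{Related Work.}
For the averaging HKS on the line, synchronous dynamics converge in $\O(n^3)$ rounds~\cite{BBCN13}. For asynchronous averaging, the known bounds concern approximately stable states~\cite{EB15,BHKLRS24}. Median updates on a fixed network were studied by Mei et al.~\cite{Mei22}.

The closest work is~\cite{HKLS26}, which contains the only earlier proof of the theorem that we know of. That proof first moves the opinions to an integer grid, using a representation theorem for unit interval graphs~\cite{CKNOS95}. It then relates the direction of a move to the numbers of agents on the two sides of a crossed cut. From this relation it builds a threshold function, interpolates and iterates it, and ranks the resulting values. The ranks serve as marginal rewards in a Rosenthal-type potential~\cite{Rosenthal73} over $\ell^2$ cuts. We retain only the second of these steps. The idea of comparing the two adjacent intervals of one confidence length is due to~\cite{HKLS26}, and our Lemma~\ref{lem:direction} is a variant of their Lemma~14, proved here from scratch. Lemma~\ref{lem:return} takes the place of the remaining construction.

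Stacking tokens and following their heights is a standard device in load balancing; see, e.g., Ghosh et al.~\cite{Ghosh99} and Berenbrink et al.~\cite{BFKK19}. There, the height of a token never increases. In our setting a single move can raise or lower a token, and monotonicity holds only between visits to the same stack. For this we use that the stacks form a path. In a similar spirit, Ackermann and R\"oglin~\cite{AR08} use the absence of cycles to prove convergence in player-specific congestion games on trees. They do so by constructing common delay functions and applying the ranking argument of Ieong et al.~\cite{Ieong05}. None of the cited results is needed in our proofs.

\section{Model and Notation}\label{sec:model}

\paragraph{Hegselmann-Krause Systems.}
We use the model of~\cite{HKLS26}, with the confidence bound scaled to $1$. Each of $n$ agents holds an opinion in $\R$. The \emph{neighbors} of an agent with opinion $u$ are all agents with an opinion in $[u-1,u+1]$, including the agent itself. An ordinal aggregation function is given by a \emph{rank selector} $f:\N\to\N$ with $1\le f(m)\le m$. The \emph{target} of an agent with $m$ neighbors is the $f(m)$-th largest of their opinions, counted with multiplicity. An agent is \emph{unstable} if its opinion differs from its target, and a state without unstable agents is an \emph{equilibrium}.

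In each step of the \emph{asynchronous} dynamics, one unstable agent is activated and moves to its target. The \emph{worst-case convergence time} is the largest number of steps over all choices of activated agents. Let $\chi_1<\dots<\chi_\ell$ be the distinct initial opinions. Since a target is always the opinion of a neighbor, every move has length at most $1$ and connects two of these values.

\paragraph{Aggregation Functions.}
Throughout, we assume that the aggregation function is \emph{$1$-Lipschitz}, i.e., $0\le f(m+1)-f(m)\le 1$ for all $m\ge1$. For integers $a,b\ge 0$ with $a+b\ge1$, let
\[
    g(a,b)=b-f(a+b).
\]
The two Lipschitz inequalities say precisely that
\begin{equation}\label{eq:monotone}
    g \text{ is non-increasing in } a \text{ and non-decreasing in } b.
\end{equation}

\section{Asynchronous Dynamics}\label{sec:async}

\subsection{Worst-Case Convergence}

\begin{theorem}\label{thm:main}
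For every $1$-Lipschitz ordinal aggregation function and every initial state, the asynchronous dynamics reach an equilibrium after at most $n^2(\ell-1)$ steps, regardless of the order of activation.
\end{theorem}

Fix a sequence of steps and a point $z\in\R$. A step \emph{crosses} $z$ if exactly one of the old and the new opinion of the activated agent is at most $z$. To count these steps, we partition the line into the intervals
\[
    I_r=(z+r-1,\;z+r], \qquad r\in\Z.
\]
Every move stays within an interval or leads to an adjacent one.

For each $r$ we maintain a \emph{stack} $r$ of distinguishable tokens, whose size equals the number of agents in $I_r$. The initial order of the tokens is arbitrary. Whenever an agent changes intervals, we take the top token from the stack of the old interval and put it on top of the stack of the new one. We call this a \emph{transfer}. The steps that cross $z$ are exactly the transfers between stacks $0$ and $1$.

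The \emph{height} of a token is its position in its stack, where the bottom token has height $1$. It does not change while the token stays in the stack. A transfer between stacks $r$ and $r+1$, in either direction, has \emph{type} $(a,b)$ if the transferred token has height $a$ in stack $r$ and height $b$ in stack $r+1$. Our first lemma shows that the type determines the direction.

\begin{lemma}\label{lem:direction}
A transfer of type $(a,b)$ goes to the right if $g(a,b)\ge0$, and to the left if $g(a,b)<0$.
\end{lemma}

\begin{proof}
Let $(y-1,y]$ and $(y,y+1]$ be the two intervals involved. Suppose that, before its move, the activated agent has opinion $u$, and that it has $\alpha$ neighbors with opinion at most $y$ and $\beta$ neighbors with opinion larger than $y$. Its target is larger than $y$ if and only if $\beta\ge f(\alpha+\beta)$, that is, $g(\alpha,\beta)\ge0$.

If the transfer goes to the right, then $u\in(y-1,y]$, and the two intervals hold $a$ and $b-1$ agents before the move. The range $[u-1,u+1]$ covers the left interval and does not extend beyond the right one. Hence $\alpha\ge a$ and $\beta\le b$, and \eqref{eq:monotone} gives $g(a,b)\ge g(\alpha,\beta)\ge0$.

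If the transfer goes to the left, then $u\in(y,y+1]$, and the two intervals hold $a-1$ and $b$ agents. Now $[u-1,u+1]$ covers the right interval and does not extend beyond the left one. Hence $\alpha\le a$ and $\beta\ge b$, and \eqref{eq:monotone} gives $g(a,b)\le g(\alpha,\beta)<0$.
\end{proof}

The second lemma is the key observation.

\begin{lemma}\label{lem:return}
Whenever a token returns to a stack, its height is larger than when it last left this stack.
\end{lemma}

\begin{proof}
We use induction on the time of the return. Since the stacks form a path, the token comes back from the same adjacent stack to which it left. Let $(a,b)$ and $(a',b')$ be the types of the departure and of the return. In between, the token may have left and re-entered the adjacent stack, but by induction its height there has not decreased.

If the token left to the right, this means $b'\ge b$. By Lemma~\ref{lem:direction} we have $g(a',b')<0\le g(a,b)$, so \eqref{eq:monotone} forces $a'>a$. If the token left to the left, it means $a'\ge a$. Then $g(a',b')\ge0>g(a,b)$, so \eqref{eq:monotone} forces $b'>b$.
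\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the successive transfers of one token between stacks $0$ and $1$. By Lemma~\ref{lem:return}, both coordinates of their types are non-decreasing. Consecutive transfers have opposite directions, so their types differ by Lemma~\ref{lem:direction}. Thus the sum $a+b$ strictly increases from one transfer to the next. It lies in $\{2,\dots,n+1\}$, because the two stacks together hold $a+b-1$ tokens. Hence the token has at most $n$ such transfers. As there are $n$ tokens, at most $n^2$ steps cross $z$.

This holds for every $z\in\R$. A move between $\chi_i$ and $\chi_j$ with $i<j$ crosses $\chi_i$, so every step crosses one of the points $\chi_1,\dots,\chi_{\ell-1}$. Therefore the sequence has at most $n^2(\ell-1)$ steps.
\end{proof}

\begin{example}
Let $f(m)=\min\{3,m\}$ and $z=0$, and consider five agents with opinions $0,\frac12,1,2,2$. Stacks $0,1,2$ have sizes $1,2,2$. First, the agent at $\frac12$ moves to $0$. This transfers the token $\tau$ at height $2$ of stack $1$ to stack $0$. Next, the two agents at $2$ move to $1$, one after the other, and the stack sizes become $2,3,0$. Now the agent who started at $0$ is unstable and moves to $1$. Although this agent has not moved before, the transferred token is again $\tau$. It returns to stack $1$ at height $4>2$. \hfill$\blacksquare$
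\end{example}

\subsection{\texorpdfstring{\largeagg{k}}{k-large} Aggregation}

For \largeagg{k} aggregation, the rank selector is $f(m)=\min\{k,m\}$. In this case the two lemmas leave a token almost no room to oscillate.

\begin{corollary}\label{cor:klarge}
For every $k\ge1$, asynchronous dynamics with \largeagg{k} aggregation reach an equilibrium after at most $2n(\ell-1)$ steps. If $n\ge2k\ell$, there is an instance with worst-case convergence time at least $n(\ell-1)/2$.
\end{corollary}

\begin{proof}
Since $a\ge1$, a type $(a,b)$ satisfies $b\ge\min\{k,a+b\}$ if and only if $b\ge k$. By Lemma~\ref{lem:direction}, a token that goes from stack $0$ to stack $1$ thus arrives at height at least $k$, while going back requires a height below $k$. By Lemma~\ref{lem:return}, it never goes back. Hence each token is transferred between these stacks at most twice, and at most $2n$ steps cross $z$. We again sum over $z\in\{\chi_1,\dots,\chi_{\ell-1}\}$.

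For the lower bound, place $k$ agents at each of the opinions $2,\dots,\ell$ and the remaining agents, at least $n/2$ of them, at opinion $1$. For $j=1,\dots,\ell-1$ in turn, activate all agents at $j$. Each of them sees at least $k$ agents at $j+1$ and moves there. Every agent who started at $1$ moves $\ell-1$ times.
\end{proof}

Reflecting the opinion line gives the same bounds for \smallagg{k} aggregation, which selects the $\min\{k,m\}$-th smallest opinion.

\section{Conclusion and Future Work}

Convergence of asynchronous $1$-Lipschitz HKS follows from two facts: the direction of a transfer is a monotone function of two stack heights, and the stacks form a path. Together they bound the number of crossings of any single point by $n^2$.

In terms of $n$ alone, the worst-case convergence time is $\Theta(n^2)$ for \largeagg{k} aggregation with fixed $k$. For the whole class of $1$-Lipschitz functions, it lies between $\Omega(n^2)$ and $\O(n^3)$. We do not know whether a single point can be crossed $\Omega(n^2)$ times. Any better bound on this number would directly improve Theorem~\ref{thm:main}.

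\subsection*{AI Disclosure Statement}
The proofs and the text of this paper were produced by an AI system.

\end{document}
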